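\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[The $Z^*$ theorem for elements of arbitrary order]{Non-commuting classes and the $Z^*$ theorem for elements of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGU}{\mathrm{PGU}}
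\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{abstract}
An element of a finite group is said to be \emph{isolated} if it commutes with none of its other conjugates. Glauberman's $Z^*$ theorem and its odd analogue describe the isolated elements of prime power order. We describe the isolated elements of arbitrary order and, more generally, the isolated abelian subgroups.

We prove that an isolated abelian group of automorphisms of a non-abelian finite simple group either consists of field automorphisms, and has order coprime to that of its group of fixed points, or belongs to one of five explicit families of twisted rank~$1$. For an arbitrary finite group we show that isolation passes to quotients, and we characterize it in terms of a chief series.

It follows that every non-trivial conjugacy class of a non-abelian finite simple group contains two commuting elements, and that a non-commuting subset of such a class has at most half its size. This proves a conjecture of Azad, Britnell and Gill.
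\end{abstract}

\maketitle

\section{Introduction and results}

Let $G$ be a finite group. We call an element $x$ of $G$ \emph{isolated} if $x^G\cap C_G(x)=\{x\}$. The following theorem is due to Glauberman \cite{glauberman} for $r=2$. For odd $r$, see Artemovich \cite{artemovich} and Guralnick and Robinson \cite[Theorem~4.1]{gr}.

\begin{thm}[The $Z^*$ theorem]\label{thm: zstar}
An isolated element of prime order $r$ in a finite group $G$ is central modulo $O_{r'}(G)$.
\end{thm}

The conclusion extends to elements of $r$-power order. Our subject is what happens when there is no hypothesis on the order at all.

\subsection{Non-commuting classes}

For a subset $C$ of $G$, let $\omega_1(C)$ be the largest size of a set of pairwise non-commuting elements of $C$. Let $\omega_\infty(C)$ be the largest size of a subset of $C$ in which no two distinct elements generate a nilpotent group. Following Azad, Britnell and Gill \cite{abg}, a conjugacy class $C$ is \emph{non-commuting} if $\omega_1(C)=|C|$, and \emph{non-nilpotent} if $\omega_\infty(C)=|C|$. By Lemma~\ref{lem: basic} below, each of these conditions says that the elements of $C$ are isolated.

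Those authors asked for the structure of a group with such a class \cite[Question~6.4]{abg}. They also conjectured that $\omega_\infty(C)\le |C|/2$ for every non-trivial class of a non-abelian simple group \cite[Conjecture~6.9]{abg}, and suggested that the same might hold for $\omega_1$.

The difficulty is that a power of an isolated element need not be isolated. The obvious extension of Theorem~\ref{thm: zstar} is in fact false. Let $V$ be the $2$-dimensional irreducible module for $\Sym_3$ over $\mathbb{F}_5$, let $t$ be a transposition, and let $0\neq v\in C_V(t)$. Then $vt$ is an isolated element of order $10$ in $G=V\rtimes\Sym_3$. It is not central, although $O_{\{2,5\}'}(G)=1$.

\subsection{Isolated actions}

Let a finite abelian group $A$ act by automorphisms on a finite group $X$, and write $[g,a]=g^{-1}g^a$. We say that $A$ is \emph{isolated on} $X$ if, for all $g\in X$,
\[ [g,A,A]=1\quad\Longrightarrow\quad [g,A]=1. \]
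This property depends only on the image of $A$ in $\Aut(X)$, and it is inherited by $A$-invariant subgroups of $X$.

An abelian subgroup $A$ of $G$ is \emph{isolated in} $G$ if it is isolated on $G$ under conjugation. Equivalently, $[A,A^g]=1$ only when $g\in C_G(A)$. Thus $\langle x\rangle$ is isolated in $G$ exactly when $x$ is. If $G=XA$ with $X$ normal, then $A$ is isolated on $X$ if and only if it is isolated in $G$.

There is one easy source of examples: $A$ is isolated on $X$ whenever $|A|$ is coprime to $|C_X(A)|$.

\subsection{Results and structure}

Our main result shows that, for simple groups, there are just five further families. We write $\Inndiag(S)$ for the group of inner-diagonal automorphisms of a simple group $S$ of Lie type.

\begin{thm}\label{thm: simple}
Let $S$ be a non-abelian finite simple group, and let $A$ be a non-trivial abelian subgroup of $\Aut(S)$. Then $A$ is isolated on $S$ if and only if $S$ is of Lie type and one of the following holds, where $A_0=A\cap\Inndiag(S)$ and $m=|A:A_0|$.
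\begin{enumerate}
\item[(a)] There are a simple adjoint algebraic group $\bG$ in characteristic $p$ and a Frobenius endomorphism $\tau$ of $\bG$ such that $S=O^{p'}(\bG^{\tau^m})$, the group $A$ is generated by the restriction of $\tau$, and $\gcd(m,|\bG^\tau|)=1$.
\item[(b)] $S$, $|A_0|$ and $m$ are as in a row of Table~\ref{t: exceptions}.
\end{enumerate}
In both cases $m$ is odd and $m>1$.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cclc}
\hline
$S$ & $|A_0|$ & Conditions on $m>1$ & $\bG^\tau$\\ \hline
$\PSL_2(2^m)$ & $2$ & $m$ odd & $\PGL_2(2)$\\
$\PSL_2(3^m)$ & $3$ & $\gcd(m,6)=1$ & $\PGL_2(3)$\\
$\PSU_3(2^m)$ & $2$ or $6$ & $m$ odd, $9\nmid m$ & $\PGU_3(2)$\\
${}^2B_2(2^m)$ & $2$ or $4$ & $m$ odd & ${}^2B_2(2)$\\
${}^2G_2(3^m)$ & $6$ & $\gcd(m,6)=1$ & ${}^2G_2(3)$\\ \hline\\
\end{tabular}
\caption{The exceptional isolated groups.}\label{t: exceptions}
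\end{table}

In (a), $A$ is a group of field automorphisms. Every entry of the table occurs: take $A$ to be generated by a field automorphism $\tau$ of order $m$ and a cyclic subgroup $A_0$ of the group in the last column. The smallest example is generated by an element of order $6$ in $\Aut(\PSL_2(8))$.

The next theorem treats arbitrary finite groups. Taking $A=\langle x\rangle\le G$, it answers \cite[Question~6.4]{abg}.

\begin{thm}\label{thm: general}
Let a finite abelian group $A$ act on a finite group $G$. Let $M_1,\dots,M_n$ be the factors of a maximal series of $A$-invariant normal subgroups of $G$. Then $A$ is isolated on $G$ if and only if the following hold.
\begin{enumerate}
\item[(i)] $|C_G(A)|=\prod_i|C_{M_i}(A)|$.
\item[(ii)] If $M_i$ is an $r$-group, for a prime $r$, then $O_r(A)$ centralizes $C_{M_i}(O_{r'}(A))$.
\item[(iii)] If $S$ is a non-abelian simple direct factor of $M_i$, and $B=N_A(S)$, then $|A:B|$ is coprime to $|C_S(B)|$, and $B$ acts on $S$ either trivially or as one of the groups in Theorem~\ref{thm: simple}.
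\end{enumerate}
If $A$ is isolated on $G$, then it is isolated on $G/N$ for every $A$-invariant normal subgroup $N$.
\end{thm}

The first of our two corollaries contains \cite[Conjecture~6.9]{abg}, for both $\omega_\infty$ and $\omega_1$. As is observed there, the constant $\frac12$ is attained in $\Alt_5$.

\begin{cor}\label{cor: half}
Let $C$ be a conjugacy class of a finite group such that $\langle C\rangle$ is non-trivial and perfect; for instance, let $C$ be a non-trivial class of a non-abelian simple group. Then $C$ contains two distinct commuting elements, and
\[ \omega_\infty(C)\le\omega_1(C)\le |C|/2. \]
\end{cor}

\begin{cor}\label{cor: two part}
Let $x$ be an isolated element of a finite group $G$. If no composition factor of $G$ appears in the first column of Table~\ref{t: exceptions}, then the $2$-part of $x$ lies in the solvable radical of $G$.
\end{cor}

Section~\ref{s: lag} collects facts about algebraic groups, and Section~\ref{s: lemmas} contains general lemmas. Section~\ref{s: lie} is the core of the paper. There we lift $A$ to a commutative group of automorphisms of an algebraic group, and use induction on the dimension to reduce to five configurations of twisted rank~$1$. These are settled in Section~\ref{s: exact}. The proofs are completed in Section~\ref{s: general}, and Section~\ref{s: questions} records two questions. We use Theorem~\ref{thm: zstar}, for which we give no new proof, and the classification of the finite simple groups.

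\subsection{Background results}

The conjecture that every non-trivial class of a simple group contains two commuting elements has been studied by Galkin, Erofeeva and Leshcheva \cite{gel}, who consider the sporadic groups, the alternating groups and $\PSL_n(q)$. For classes of elements of prime order it follows from Theorem~\ref{thm: zstar}, as noted in \cite{abg}. Other extensions of the $Z^*$ theorem are given by Guralnick and Robinson \cite{gr2}, who count commuting involutions, and by Tong-Viet \cite{tongviet}, who imposes conditions on the orders of the commutators $[x,g]$.

Isolated automorphisms also arise in Bonatto's work on simple superfaithful quandles \cite{bonatto}. That paper deals with automorphisms of the alternating groups, and contains the cyclic case of our Lemma~\ref{lem: wreath}.

Two stronger hypotheses are known to force solvability. Stein \cite{stein} proved that a conjugacy class which is a transversal to a subgroup generates a solvable group. A group with a fixed-point-free abelian group of automorphisms is solvable, by Rowley \cite{rowley} in the cyclic case and by Belyaev and Hartley \cite{bh} in general. A fixed-point-free action is isolated, and we shall recover the latter result from Theorem~\ref{thm: general}.

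Finally, groups like those in Table~\ref{t: exceptions} appear in Vdovin's classification of the Carter subgroups of almost simple groups \cite{vdovin}. We do not use that classification, but we borrow from that subject the device of looking for elements conjugate to their own powers.

\section{Background on linear algebraic groups}\label{s: lag}

Our references for this section are \cite[Chapters 1 and 2]{gls3} and \cite{mt}. Throughout, $\bG$ is a simple algebraic group of adjoint type over $\overline{\mathbb{F}}_p$. We use the Lang--Steinberg theorem freely.

\subsection{Automorphisms and levels}

Let $\Aut_1(\bG)$ be the group of abstract automorphisms of $\bG$ generated by its bijective endomorphisms. A Frobenius endomorphism $F$ has \emph{level} $q$ if some power $F^n$ is the Frobenius map of an $\mathbb{F}_{q^n}$-structure. The level is unchanged on passing to a non-trivial $F$-stable connected subgroup or quotient.

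The level extends to a homomorphism on $\Aut_1(\bG)$. Its kernel is the group of algebraic automorphisms, and the elements of level greater than $1$ are the Frobenius endomorphisms. Levels are integral powers of $p$, except for those elements, in types $B_2$, $F_4$ ($p=2$) and $G_2$ ($p=3$), which interchange long and short roots. These have level an odd power of $\sqrt p$.

Each element of $\Aut_1(\bG)$ induces a symmetry of the Coxeter graph. An algebraic automorphism is inner if and only if this symmetry is trivial, and non-inner ones exist only in simply laced types of rank at least $2$. We identify $\bG$ with its group of inner automorphisms. An element of $\Aut_1(\bG)$ then commutes with $y\in\bG$ if and only if it fixes $y$.

\subsection{Groups of Lie type}

Let $F$ be a Frobenius endomorphism, and put $K=O^{p'}(\bG^F)$. By a \emph{simple group of Lie type} we mean a group $K$ that is simple; then $\Inndiag(K)=\bG^F$. The Tits group will be treated with the sporadic groups. The following facts can be found in \cite[\S\S2.2--2.5]{gls3}.

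\begin{prop}\label{p: finite}\leavevmode
\begin{enumerate}
\item The group $C_{\Aut_1(\bG)}(F)/\langle F\rangle$ acts faithfully on $K$. If $K$ is simple, it is the whole of $\Aut(K)$.
\item $K$ is the image of the fixed points of $F$ on the simply connected cover of $\bG$. Hence every $F$-fixed element of the Weyl group of an $F$-stable maximal torus has a representative in $K$. The order of $K$ is even, and has the same prime divisors as $|\bG^F|$.
\item If a prime $r$ divides $|K|$ and $O_{r'}(K)\ne1$, then $r=p$ and $\bG^F$ is one of $\PGL_2(2)$, $\PGL_2(3)$, $\PGU_3(2)$, ${}^2B_2(2)$. In these cases $K$ is respectively $\Sym_3$, $\Alt_4$, $3^2{:}Q_8$, $5{:}4$, and the group in {\rm(1)} is $\Sym_3$, $\Sym_4$, $3^2{:}\GL_2(3)$, $5{:}4$.
\item If $\bB$ is an $F$-stable Borel subgroup with unipotent radical $\bU$, then $\bU^F$ is a Sylow $p$-subgroup of $K$, with normalizer $K\cap\bB$. If $K$ has twisted rank $1$, then every non-trivial unipotent element of $\bG^F$ lies in exactly one $F$-stable Borel subgroup.
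\end{enumerate}
\end{prop}

\subsection{Centralizers and parabolic subgroups}

For the first part of the next proposition see \cite[Chapter~14]{mt}, and for the second see \cite[Theorem~1.15.2]{gls3}. The third is the Borel--Tits theorem \cite[\S3]{bt}. The parabolic subgroup there is built by repeatedly taking normalizers and unipotent radicals, which gives the stated invariance.

\begin{prop}\label{p: algebraic}\leavevmode
\begin{enumerate}
\item Let $s$ lie in a maximal torus $\bT$. Then $C_\bG(s)^\circ$ is reductive, its roots are those that are trivial on $s$, and it contains every unipotent element of $C_\bG(s)$. If $s$ has prime order $r$, then $C_\bG(s)/C_\bG(s)^\circ$ is an $r$-group.
\item Let $s\neq1$ be an algebraic automorphism of order prime to $p$ which permutes a set of parametrizations of the simple root subgroups. Then $C_\bG(s)$ is a simple algebraic group, whose rank is the number of orbits of $s$ on the simple roots. If this rank is at least $2$, then $C_\bG(s)$ is not simply laced.
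\item Let $V\ne1$ be a closed unipotent subgroup of a Borel subgroup. Then some proper parabolic subgroup of $\bG$ is stabilized by every element of $\Aut_1(\bG)$ that stabilizes $V$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem: outer}
A non-inner algebraic automorphism of $\bG$ of finite order has a power $y\ne1$ such that $C_\bG(y)^\circ$ is not a torus.
\end{lem}

\begin{proof}
The induced symmetry has order $e\in\{2,3\}$, with $e=3$ only in type $D_4$. Let $y$ be a power of order $e$. By \cite[7.2]{steinberg}, $y$ stabilizes a Borel subgroup, with unipotent radical $\bU$ say. We show that $\dim C_\bU(y)>0$.

If $e=p$, then $y$ acts on the one-dimensional group $Z(\bU)$ by a scalar of order dividing $p$, and so trivially. If $e\ne p$, then the Lie algebra of $C_\bU(y)$ is the fixed space of $y$ on the Lie algebra $\mathfrak u$ of $\bU$. Were this zero, the eigenspace decomposition would show that $\mathfrak u$ is abelian (if $e=2$) or has class at most $2$ (if $e=3$). But the class of $\mathfrak u$ is the height of the highest root, which is at least $2$, and is $5$ in type $D_4$.
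\end{proof}

\section{Lemmas on isolated actions}\label{s: lemmas}

In this section all groups are finite, and $A$ is an abelian group acting on $X$.

\begin{lem}\label{lem: basic}\leavevmode
\begin{enumerate}
\item If $[g,A,A]=1$, then $a\mapsto[g,a]$ is a homomorphism $A\to C_X(A)$. Hence $A$ is isolated on $X$ if $|A|$ is coprime to $|C_X(A)|$.
\item Let $A$ be isolated in $G$. If $A\le H\le C_G(A)$, then $N_G(H)\le C_G(A)$. Moreover $A$ is central in every nilpotent subgroup of $G$ containing it.
\item If $X$ is an $r$-group, then $A$ is isolated on $X$ if and only if $O_r(A)$ centralizes $C_X(O_{r'}(A))$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the identity $[g,ab]=[g,b][g,a]^b$.

For (2), if $g\in N_G(H)$ then $A^g\le C_G(A)$, and so $g\in C_G(A)$. If $D\ge A$ is nilpotent, it follows that $C_D(A)$ is self-normalizing in $D$, and hence equals $D$.

For (3), put $Q=C_X(O_{r'}(A))$. If $A$ is isolated on $X$, then $O_r(A)$ is isolated on $Q$, and we apply (2) to $Q\rtimes O_r(A)$. Conversely, suppose that $Q=C_X(A)$ and $[g,A,A]=1$. The homomorphism in (1) is trivial on $O_{r'}(A)$, and so $g\in Q$.
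\end{proof}

Let $N$ be an $A$-invariant normal subgroup of $X$. We say that $N$ has the \emph{lifting property} in $X$ if, for all $g\in X$,
\[ [g,A,A]\le N\quad\Longrightarrow\quad g\in C_X(A)N. \]
Equivalently, $A$ is isolated on $X/N$, and $C_X(A)$ maps onto $C_{X/N}(A)$.

\begin{lem}\label{lem: lifting}\leavevmode
\begin{enumerate}
\item If $A$ is isolated on $X$ and $N$ is solvable, then $N$ has the lifting property.
\item If $N$ has the lifting property and $A$ is isolated on $N$, then $A$ is isolated on $X$.
\item Let $Y\le A\le G$. If $C_G(Y)$ has the lifting property in $N_G(Y)$, then $N_G(Y)=C_G(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we use Carter's theorem \cite{carter}: a solvable group has self-normalizing nilpotent subgroups (\emph{Carter subgroups}), they are all conjugate, and each maps onto every nilpotent quotient.

Suppose that $[g,A,A]\le N$. In $X\rtimes A$ we then have $[A,A^g]\le N$. So $H=\langle A,A^g\rangle N$ is solvable, and $H/N$ is abelian. Let $D$ be a Carter subgroup of $C_H(A)$. Then $A\le Z(D)$, and Lemma~\ref{lem: basic}(2) shows that $D$ is a Carter subgroup of $H$. Likewise $A^g$ is central in a Carter subgroup $E$ of $H$. As $H=EN$, there is $n\in N$ with $E^n=D$. Now $A^{gn}$ commutes with $A$, and so $gn\in C_X(A)$.

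For (2), let $[g,A,A]=1$, and write $g=cn$ with $c\in C_X(A)$ and $n\in N$. Then $[g,a]=[n,a]$ for all $a\in A$, and so $[g,A]=1$.

For (3), every $g\in N_G(Y)$ satisfies $[g,A]\le C_G(Y)$. Hence $g\in C_G(A)C_G(Y)=C_G(Y)$.
\end{proof}

Clearly $A$ is isolated on a direct product of $A$-invariant subgroups if and only if it is isolated on each. The next lemma deals with factors that are permuted.

\begin{lem}\label{lem: wreath}
Let $X=X_1\times\dots\times X_k$, where $A$ permutes the factors transitively. Put $B=N_A(X_1)$ and $C=C_{X_1}(B)$. Then $A$ is isolated on $X$ if and only if $k$ is coprime to $|C|$ and $B$ is isolated on $X_1$.
\end{lem}

\begin{proof}
For $g\in X$, let $f_g(a)$ be the projection of $g^a$ to $X_1$. The map $g\mapsto f_g$ identifies $X$ with the group of functions $f:A\to X_1$ such that $f(ab)=f(a)^b$ for all $a\in A$ and $b\in B$. The group $A$ acts by translation, and its fixed points are the constant functions with values in $C$.

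Thus $[g,A,A]=1$ if and only if $f_g(a)=hz(a)$ for some $h\in X_1$ and some homomorphism $z:A\to C$. A function of this form belongs to $X$ exactly when
\begin{equation}\label{e: pair}
z(b)=[h,b]\quad\text{for all } b\in B.
\end{equation}
So $A$ is isolated on $X$ if and only if \eqref{e: pair} has no solution with $z\neq1$.

If a prime divides both $k$ and $|C|$, there is a solution with $h=1$ and $z\neq 1$ trivial on $B$. Otherwise restriction is a bijection from $\mathrm{Hom}(A,C)$ to $\mathrm{Hom}(B,C)$. Then there is a solution with $z\ne1$ if and only if some $h$ satisfies $[h,B,B]=1\ne[h,B]$.
\end{proof}

We end with the form of the $Z^*$ theorem that we shall use.

\begin{lem}\label{lem: zstar}
Suppose that $A$ is a non-trivial $r$-group which is faithful and isolated on $X$. Then $A$ centralizes a Sylow $r$-subgroup of $X$, and $O_{r'}(X)\ne1$.
\end{lem}

\begin{proof}
Let $G=X\rtimes A$. By Lemma~\ref{lem: basic}(2), $A$ is central in every $r$-subgroup containing it. This gives the first claim.

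Let $x\in A$ have order $r$, and suppose that $y=x^g$ commutes with $x$. By Sylow's theorem there is $h\in C_G(x)$ such that $\langle A,y^h\rangle$ is an $r$-group. Then $A$ and $A^{gh}$ both centralize $y^h$, so there is $k\in C_G(y^h)$ such that $\langle A,A^{ghk}\rangle$ is an $r$-group. Hence $ghk\in C_G(A)$, which gives $x=x^{ghk}=y^h$, and so $y=x$. Thus $x$ is isolated, and Theorem~\ref{thm: zstar} gives $1\ne[X,x]\le O_{r'}(X)$.
\end{proof}

\section{A reduction for groups of Lie type}\label{s: lie}

Let $\bG$, $F$ and $K$ be as in Section~\ref{s: lag}; we do not assume that $K$ is simple. Let $\Gamma$ be an abelian subgroup of $\Aut_1(\bG)$ containing $F$, and put $A=\Gamma/\langle F\rangle$. Every abelian subgroup of the group in Proposition~\ref{p: finite}(1) arises in this way. Indeed, a commutator in its preimage lies in $\langle F\rangle$ and has level $1$, and so is trivial.

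Let $A_0$ be the group of algebraic automorphisms in $\Gamma$. It embeds in $A$. (This will agree with the notation of Theorem~\ref{thm: simple} once $A_0$ is known to be inner.) Let $\tau$ be an element of $\Gamma$ of least level greater than $1$. Then
\[ \Gamma=\langle\tau\rangle\times A_0,\qquad F\in\tau^mA_0,\qquad\text{where } m=|A:A_0|. \]
We write $A_0=A_u\times A_s$, where $A_u$ is a $p$-group and $A_s$ is a $p'$-group. If $A_0\le\bG$, then $A_0\le\bG^\tau$, and the type of $\bG^\tau$ does not depend on the choice of $\tau$.

\begin{prop}\label{p: reduction}
Suppose that $A$ is isolated on $K$. Then $\Gamma$ stabilizes a Borel subgroup of $\bG$, and one of the following holds.
\begin{enumerate}
\item[(a)] $A_0=1$ and $\gcd(m,|\bG^\tau|)=1$.
\item[(b)] $A_0\le\bG^\tau$, the prime $p$ does not divide $m$, and $(\bG^\tau,|A_0|)$ is one of
\begin{gather*}
(\PGL_2(2),2),\quad(\PGL_2(3),3),\quad(\PGU_3(2),2\text{ or }6),\\
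({}^2B_2(2),2\text{ or }4),\quad({}^2G_2(3),6).
\end{gather*}
\end{enumerate}
\end{prop}

The first assertion follows from the second. In case (a), take any $\tau$-stable Borel subgroup. In case (b), take the unique $\tau$-stable Borel subgroup containing a given element $1\neq u\in A_u$.

For the rest of the section we assume that $A$ is isolated on $K$, and that the proposition holds for groups of smaller dimension.

\subsection{Stable subgroups}

Let $\bH$ be a proper closed connected $\Gamma$-stable subgroup of $\bG$. By a \emph{factor} of $\bH$ we mean a simple direct factor of the adjoint group $\bH_{\rm ad}$ of $\bH/R(\bH)$, where $R(\bH)$ is the radical. Let $\bH_1$ be a factor, let $\Gamma_1$ be its stabilizer in $\Gamma$, and let $F_1$ be the least positive power of $F$ in $\Gamma_1$. We call $\bH_1$ \emph{active} if $A_0\cap\Gamma_1$ acts non-trivially on it.

\begin{lem}\label{lem: induction}
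The group $\Gamma$ stabilizes a Borel subgroup of $\bH$. If $\bH_1$ is active, then $\bH_1$, $F_1$ and the group induced by $\Gamma_1$ satisfy Proposition~\ref{p: reduction}{\rm(b)}.
\end{lem}

\begin{proof}
The $A$-invariant subgroup $O^{p'}(\bH^F)$ of $K$ maps onto $O^{p'}(\bH_{\rm ad}^F)$ with solvable kernel. By Lemma~\ref{lem: lifting}(1), $A$ is isolated on the image. This image is a direct product, with one term for each orbit of $F$ on the factors. The term belonging to $\bH_1$ is $O^{p'}(\bH_1^{F_1})$, and its stabilizer in $\Gamma$ is $\Gamma_1\langle F\rangle$. By Lemma~\ref{lem: wreath}, $\Gamma_1/\langle F_1\rangle$ is isolated on this term.

The inductive hypothesis therefore applies to $\bH_1$. Since levels are preserved, the elements of $\Gamma_1$ which induce algebraic automorphisms of $\bH_1$ are those in $A_0$. This gives the second claim.

For the first, choose one factor from each $\Gamma$-orbit, together with a Borel subgroup of it that is invariant under its stabilizer. Take the product of the $\Gamma$-translates of these, and pass to the preimage in $\bH$.
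\end{proof}

Thus an active factor has type $A_1$, $A_2$, $B_2$ or $G_2$, and in the last three cases $\Gamma_1$ interchanges its two nodes. The group induced on it by $A_0\cap\Gamma_1$ is inner, has order divisible by $p$, and is a $p$-group in types $A_1$ and $B_2$. Note also that if $\bH$ is reductive and contains a non-trivial element of $A_u$, then $\bH$ has an active factor.

\subsection{Prime powers and semisimple elements}

\begin{lem}\label{lem: prime power}
If $|A_0|$ is $1$ or a prime power, then Proposition~\ref{p: reduction} holds.
\end{lem}

\begin{proof}
Suppose that (a) fails. If $A_0\ne1$, let $r$ be the prime dividing $|A_0|$. Otherwise, let $r$ be a prime dividing both $m$ and $|\bG^\tau|$.

The preimage of $O_{r'}(A)$ in $\Gamma$ meets $A_0$ trivially, and so is generated by a Frobenius endomorphism $\sigma$. Put $K_0=O^{p'}(\bG^\sigma)\le K$. Then $A$ acts on $K_0$ as the non-trivial $r$-group $\Gamma/\langle\sigma\rangle$, which is faithful and isolated.

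We check that $r$ divides $|K_0|$, using Proposition~\ref{p: finite}(2). If $A_0=1$, then $\bG^\tau\le\bG^\sigma$. If $1\neq A_0\le\bG$, then $A_0\le\bG^\sigma$. In the remaining case either $r=2$, or $r=3$ and $\bG$ has type $D_4$.

By Lemma~\ref{lem: zstar} and Proposition~\ref{p: finite}(3), we have $r=p$, and $\bG^\sigma$ is one of the four groups listed there. No Frobenius endomorphism of $\bG$ then has smaller level than $\sigma$, so we may take $\tau=\sigma$. Hence $A_0\cong\Gamma/\langle\sigma\rangle$, and $m=|O_{p'}(A)|$.

Now $A_0$ is a non-trivial $p$-subgroup of $\Sym_3$, $\Sym_4$, $3^2{:}\GL_2(3)$ or $5{:}4$, and it centralizes a Sylow $p$-subgroup of $K_0$. In the third case this forces $A_0$ to be the centre of a Sylow subgroup $Q_8$ of $K_0$. So (b) holds in every case.
\end{proof}

\begin{lem}\label{lem: semisimple}
If $A_0$ is a $p'$-subgroup of $\bG$, then $|A_0|$ is $1$ or a prime power.
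\end{lem}

\begin{proof}
Suppose that $y_1,y_2\in A_0$ have distinct prime orders $r_1,r_2$, and put $\bD_i=C_\bG(y_i)^\circ$. By Proposition~\ref{p: algebraic}(1), $O_{r_i'}(A_0)\le\bD_i$. No factor of $\bD_i$ is active, since $p$ does not divide $|A_0|$. Hence $O_{r_i'}(A_0)\le Z(\bD_i)$. In particular $\bD_1$ centralizes $y_2$, and $\bD_2$ centralizes $y_1$. So $\bD_1=\bD_2=\bD$, say, and $A_0\le Z(\bD)$.

Let $\bT$ be any $\tau$-stable maximal torus of $\bD$. It contains $A_0$, and so is $\Gamma$-stable. Let $W$ and $W_\bD$ be its Weyl groups in $\bG$ and $\bD$. An element $w\in W^\tau$ is fixed by $\Gamma$, and so lies in $N_K(\bT)/(K\cap\bT)$ by Proposition~\ref{p: finite}(2). By Lemma~\ref{lem: lifting}(1), it has a representative in $C_K(A)$. This representative centralizes $y_1$ and $y_2$, so its image in $N_\bG(\bD)/\bD$ is both an $r_1$-element and an $r_2$-element. We conclude that
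\begin{equation}\label{e: weyl}
W^\tau\le W_\bD\quad\text{for every $\tau$-stable maximal torus $\bT$ of $\bD$.}
\end{equation}

If $-1\in W$, then $-1\in W^\tau$. By \eqref{e: weyl} this element centralizes $y_1$ and $y_2$. It also inverts them, which is impossible as $r_1\ne r_2$.

So $\bG$ has type $A_n$ ($n\ge2$), $D_n$ ($n$ odd) or $E_6$, and the automorphism group of its root system is $W\times\{\pm1\}$. Thus $\tau$ acts on the characters of $\bT$ as $\pm qw$, where $q$ is its level and $w\in W$. Now $w\in W^\tau$, and so $w\in W_\bD$. By the Lang--Steinberg theorem in $\bD$, there is another $\tau$-stable maximal torus of $\bD$ for which $w=1$. For this torus \eqref{e: weyl} reads $W=W_\bD$. Hence $\bD=\bG$, a contradiction.
\end{proof}

\subsection{The remaining case}

From now on we assume that $|A_0|$ has at least two prime divisors. In particular $A_s\neq1$.

\begin{lem}\label{lem: borel}
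The group $\Gamma$ stabilizes a Borel subgroup $\bB$ of $\bG$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: semisimple}, $A_0$ contains either a unipotent element $1\ne u\in\bG$ or a non-inner automorphism. In the first case put $V=\langle u\rangle$. In the second, take $y\in A_0$ as in Lemma~\ref{lem: outer}. By Lemma~\ref{lem: induction}, $C_\bG(y)^\circ$ has a $\Gamma$-stable Borel subgroup, and we let $V$ be its unipotent radical.

In both cases $V$ is non-trivial and $\Gamma$-stable. By Proposition~\ref{p: algebraic}(3), $\Gamma$ stabilizes a proper parabolic subgroup. Now apply Lemma~\ref{lem: induction} to this subgroup.
\end{proof}

Let $\bU$ be the unipotent radical of $\bB$, and let $\Delta$ be the set of simple roots, regarded as characters of $\bB$. The group $\Gamma$ permutes the corresponding nodes, and so acts on $\Delta$.

\begin{lem}\label{lem: transitive}
The group $\Gamma$ is transitive on $\Delta$.
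\end{lem}

\begin{proof}
Suppose not. Each orbit $J$ determines a proper $\Gamma$-stable parabolic subgroup, whose factors correspond to the connected components of $J$. None of these factors has type $G_2$. The locally finite $p$-group $\bU$ permutes the maximal tori of $\bB$ regularly, so by coprime action $A_s$ stabilizes one of them, say $\bT$.

\textbf{Case 1: an element of $A_s$ stabilizes one of these factors and acts non-trivially on it.}
By Lemma~\ref{lem: induction}, this factor $\bH_1$ has type $A_2$, its nodes are interchanged by an element of $\Gamma$, and $A_u\cap\Gamma_1$ acts non-trivially on it. Hence $\bG=\PGL_{2n+1}$ with $n\ge2$, and $J$ is the middle pair $\{\alpha_n,\alpha_{n+1}\}$. As $A_0$ induces inner automorphisms of $\bH_1$, it fixes $\alpha_n$. So $A_0\le\bG$ and $A_s\le\bT$, and $\tau$ interchanges $\alpha_n$ and $\alpha_{n+1}$.

Let $1\ne s\in A_s$. The factors arising from the other orbits have type $A_1$, so the other simple roots are trivial on $s$. Since $\tau$ fixes $s$, neither $\alpha_n$ nor $\alpha_{n+1}$ is trivial on $s$. But the image of $s$ in $\bH_1$ commutes with a non-trivial unipotent element, and so $\alpha_n+\alpha_{n+1}$ is trivial on $s$. Thus
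\[ s=\diag(1,\dots,1,\lambda,1,\dots,1)\quad\text{with }\lambda\ne1. \]
Its centralizer is isomorphic to $\GL_{2n}$ and contains $A_u\ne1$. It therefore has an active factor of type $A_{2n-1}$, which is impossible as $2n-1\ge3$.

\textbf{Case 2: there is no such element.}
Then an element of $A_s$ which fixes $\alpha\in\Delta$ centralizes the root subgroup of $\alpha$. Since $\bG$ is adjoint, it follows that $A_s$ acts faithfully on $\Delta$. In particular $\bG$ is simply laced. The image of $A_0$ in the symmetry group of the diagram is abelian, and so has prime order. Therefore $A_s=\langle s\rangle$ has prime order, and $1\ne A_u\le\bG$.

Each orbit of $s$ on $\Delta$ is either regular, or a single root whose root subgroup is centralized by $s$. So Proposition~\ref{p: algebraic}(2) applies: $C_\bG(s)$ is simple, has rank at least $2$, and is not simply laced. It contains $A_u$, so its only factor is active. This factor must have type $B_2$ or $G_2$, with $\tau$ of level $\sqrt p$. That is impossible, because $\bG$ is simply laced.
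\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: reduction}]
By Lemmas~\ref{lem: prime power}, \ref{lem: borel} and~\ref{lem: transitive}, we may assume that $|A_0|$ has at least two prime divisors, that $\Gamma$ stabilizes $\bB$, and that $\Gamma$ is transitive on $\Delta$. So $\bG$ has type $A_1$, $A_2$, $B_2$ or $G_2$.

\textbf{Real elements in $\PGL_3$.}
Let $\bG=\PGL_3$, and let $1\ne y\in A_0\cap\bG$ have odd order and solvable centralizer. We claim that $y$ is not conjugate to $y^{-1}$ in $\bG^F$. Otherwise $y$ is inverted by a $2$-element of $\bG^F$, which lies in $K$ since $|\bG^F:K|$ is odd. This contradicts parts (1) and (3) of Lemma~\ref{lem: lifting}, applied in $KA$ with $Y=\langle y\rangle$.

A non-trivial unipotent element of $\PGL_3$ has connected solvable centralizer, and is conjugate to its inverse. If it is $F$-fixed, it is therefore conjugate to its inverse in $\bG^F$. So if $\bG=\PGL_3$ and $p$ is odd, then $A_0\cap\bG$ is a $p'$-group.

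\textbf{The group $A_0$ is inner.}
Suppose not. Then $\bG=\PGL_3$. The group $A_0$ contains an element $y$ of odd prime order, which lies in $\bB$ and, by the last paragraph, is semisimple. It lies in an $F$-stable maximal torus of $\bB$. A non-inner element of $A_0$ fixes $y$ and interchanges the simple roots. So $y=\diag(\lambda,1,\lambda^{-1})$ with $\lambda^2\neq1$. Thus $y$ has solvable centralizer, and it is inverted by the longest element of the Weyl group, which is $F$-fixed. This contradicts the claim above.

\textbf{Conclusion.}
Now $A_0\le\bB$, and $\tau$ is transitive on $\Delta$. By Lemma~\ref{lem: semisimple}, $A_u\ne1$. Let $1\ne s\in A_s$, choose a $\tau$-stable maximal torus of $\bB$ containing $s$, and put $\bD=C_\bG(s)^\circ$. As $A_u\le\bD$, some root is trivial on $s$, and $\bD$ has an active factor. In particular $\bG$ is not of type $A_1$.

Suppose that $\bG$ has type $A_2$. We have seen that $p=2$. Since $\tau$ fixes $s$, neither simple root is trivial on $s$, and so $s=\diag(1,\lambda,1)$. Hence $C_\bG(s)=\bD\cong\GL_2$. Applying Lemma~\ref{lem: induction} to its factor, we find that $\tau$ has level $2$ and that $m$ is odd. So $\bG^\tau=\PGU_3(2)$, and $A_0\le\bD^\tau\cong\GU_2(2)\cong C_3\times\Sym_3$. It follows that $|A_0|=6$.

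Suppose that $\bG$ has type $B_2$ or $G_2$. Then $\tau$ interchanges long and short roots, so roots of both lengths are trivial on $s$. A long root and a short root generate the root lattice, unless they are orthogonal roots of $G_2$. Hence $\bG$ has type $G_2$, we have $p=3$, and $C_\bG(s)=\bD$ has two factors of type $A_1$, interchanged by $\tau$. By Lemma~\ref{lem: induction}, $\tau^2$ has level $3$. The integer playing the role of $m$ for a factor is $m$ or $m/2$, so $3\nmid m$. Thus $\bG^\tau={}^2G_2(3)$, and $A_0\le\bD^\tau\cong C_2\times\Alt_4$. Again $|A_0|=6$, and (b) holds.
\end{proof}

\section{Exact results in twisted rank 1}\label{s: exact}

We keep the notation from the start of Section~\ref{s: lie}, but no longer assume that $A$ is isolated.

\begin{prop}\label{p: rank one}
Suppose that condition {\rm(b)} of Proposition~\ref{p: reduction} holds. Then $A$ is isolated on $K$ if and only if $m$ is odd and, in the case $\bG^\tau=\PGU_3(2)$, also $9\nmid m$.
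\end{prop}

\begin{proof}
Let $1\ne u\in A_u$, and let $\bB$ be the $\tau$-stable Borel subgroup containing $u$, with unipotent radical $\bU$. Then $\bB$ is $\Gamma$-stable, and so contains $A_0$. Put
\[ B=K\cap\bB,\qquad U=\bU^F,\qquad T=B/U. \]
The group $A_0$ acts trivially on $\bB/\bU$, and $F$ acts on it as $\tau^m$.

\textbf{Even $m$.}
Here $p=3$. Suppose that $A$ is isolated on $K$, so that $U$ has the lifting property in $B$. If $\bG^\tau=\PGL_2(3)$, then $T$ is cyclic of even order $(3^m-1)/2$, and $A$ fixes its involution. This fixed point cannot lift, since $C_B(A)\le C_\bG(u)=\bU$. If $\bG^\tau={}^2G_2(3)$, then $K=G_2(3^{m/2})$, and the simple roots identify $T$ with a product of two copies of $\mathbb{F}_{3^{m/2}}^\times$. The element $t=(-1,1)$ has $[t,\tau]=(-1,-1)$, which is fixed by $A$. So $A$ is not isolated on $T$. In both cases we have a contradiction.

From now on $m$ is odd, and so $K$ has twisted rank $1$.

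\textbf{Reduction to $B$.}
If $g\in K$ and $[g,A,A]=1$, then $u^g$ commutes with $u$. So $u^g$ normalizes, and hence lies in, the unique $F$-stable Borel subgroup $\bB$ containing $u$. By uniqueness again, $g\in B$. Thus $A$ is isolated on $K$ if and only if it is isolated on $B$.

\textbf{The action on $U$.}
Since $p\nmid m$, we have $O_p(A)=A_u$. We may choose $\tau$ so that the preimage of $O_{p'}(A)$ is $\langle\tau\rangle\times A_s$. Then $C_U(O_{p'}(A))=C_{\bU^\tau}(A_s)$, and this group contains $A_u$.

For $\PGL_2(2)$, $\PGL_2(3)$ and ${}^2B_2(2)$, the group $\bU^\tau$ is abelian. For $\PGU_3(2)$ it is $Q_8$, with centre $A_u$. For ${}^2G_2(3)$, the group $C_{\bU^\tau}(A_s)$ has order $3$, since an involution has centralizer $C_2\times\Alt_4$. By Lemma~\ref{lem: basic}(3), $A$ is isolated on $U$ in all cases.

\textbf{The action on $T$.}
The group $T$ is cyclic, and $C_T(A)=T\cap(\bB/\bU)^\tau$. In the five rows of Table~\ref{t: exceptions}, $(\bB/\bU)^\tau$ has order $1$, $2$, $3$, $1$, $2$ respectively.
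\begin{itemize}
\item In rows 1 and 4, $C_T(A)=1$. The same holds in row 2, where $|T|=(3^m-1)/2$ is odd.
\item In row 5, $|T|=3^m-1$ is twice an odd number. So $C_T(A)$ is the Sylow $2$-subgroup of $T$, and it is the image of $A_s\le C_B(A)$.
\item In row 3, $|T|=(4^m-1)/3$ has the same $3$-part as $m$. So $C_T(A)$ has order $3$ if $3\mid m$, and is trivial otherwise. In $\bB^\tau\cong\SL_2(3)$ there is an element of order $3$ centralizing $A_0$. It is fixed by $\Gamma$, and when $3\mid m$ it lies in $B$ and maps to a generator of $C_T(A)$.
\end{itemize}
So $C_B(A)$ always maps onto $C_T(A)$. By parts (1) and (2) of Lemma~\ref{lem: lifting}, $A$ is isolated on $B$ if and only if it is isolated on $T$. This means that $[T,\tau]\cap C_T(\tau)=1$. As $T$ is cyclic and $|T:[T,\tau]|=|C_T(\tau)|$, it is equivalent to $C_T(A)$ being a Hall subgroup of $T$. This fails only in row 3 with $9\mid m$.
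\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: simple}{\rm:} groups of Lie type]
Let $S=K$, and suppose that $A\ne1$ is isolated on $S$. Case (a) of Proposition~\ref{p: reduction} gives case (a) of the theorem, and $m$ is odd because $|\bG^\tau|$ is even. In case (b), Proposition~\ref{p: rank one} gives the stated conditions on $m$. As $m$ is odd, $F$ and $\tau$ induce the same symmetry of the diagram, and so $S$ is as in the table. We have $m>1$ because $S$ is simple.

Conversely, in case (a) of the theorem $|A|=m$ is coprime to $|C_S(A)|$, and Lemma~\ref{lem: basic}(1) applies. In case (b), the image of $A$ in $\Aut(S)/\Inndiag(S)$ has odd order $m$, so every algebraic automorphism in the preimage $\Gamma$ of $A$ is inner. Therefore $F\in\tau^mA_0$. This determines the level of $\tau$ and the symmetry it induces, and shows that $\bG^\tau$ is the group in the last column. Now Proposition~\ref{p: rank one} applies.
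\end{proof}

\section{Results for arbitrary finite groups}\label{s: general}

We first remove the solvability hypothesis from Lemma~\ref{lem: lifting}(1).

\begin{lem}\label{lem: general lifting}
Let $A$ be isolated on $X$, and let $N$ be an $A$-invariant normal subgroup of $X$. If Theorem~\ref{thm: simple} holds for every non-abelian composition factor of $N$, then $N$ has the lifting property.
\end{lem}

\begin{proof}
Let $M\le N$ be $A$-invariant and normal in $X$. If $M$ has the lifting property in $X$, and $N/M$ has it in $X/M$, then $N$ has it in $X$. By induction we may therefore assume that $N$ is a minimal $A$-invariant normal subgroup. By Lemma~\ref{lem: lifting}(1), we may assume that $N$ is a direct power of a non-abelian simple group $S$.

Let $p$ be the defining characteristic if $S$ is of Lie type, and let $p=2$ otherwise. By Lemma~\ref{lem: wreath}, the stabilizer in $A$ of a simple factor is isolated on that factor. It normalizes a Sylow $p$-subgroup of the factor: this follows from Proposition~\ref{p: reduction} if $S$ is of Lie type, and otherwise the stabilizer acts trivially. Hence $A$ normalizes a Sylow $p$-subgroup $P$ of $N$. The group $N_N(P)$ is solvable, by Proposition~\ref{p: finite}(4) or by the Feit--Thompson theorem.

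Suppose that $[g,A,A]\le N$. By the Frattini argument, $g=hn$ with $h\in N_X(P)$ and $n\in N$. Then $[h,A,A]\le N_N(P)$. Lemma~\ref{lem: lifting}(1), applied in $N_X(P)$, gives $h\in C_X(A)N_N(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: simple}{\rm:} the remaining groups]
Let $S$ be a counterexample of least order, with $A\ne1$ isolated on $S$. Then $S$ is alternating, sporadic or the Tits group, and so its outer automorphism group is a $2$-group. By Lemma~\ref{lem: zstar}, $A$ is not a $2$-group. Thus $A\cap S$ contains an element $y$ of odd prime order $r$.

The non-abelian composition factors of $C_{SA}(y)$ are smaller than $S$. By Lemmas~\ref{lem: general lifting} and~\ref{lem: lifting}(3), we have $N_S(\langle y\rangle)=C_S(y)$.

But $y$ is conjugate in $S$ to a power of itself other than $y$. For the sporadic groups and the Tits group this is read from \cite{atlas}: every class of elements of odd prime order $r$ has fewer than $r-1$ algebraic conjugates. For $S=\Alt_n$, the normalizer of $\langle y\rangle$ in $\Sym_n$ induces all automorphisms of $\langle y\rangle$. So $N_S(\langle y\rangle)$ induces at least half of them, which suffices if $r\ge5$. If $r=3$ it induces all of them, since $y$ commutes with an odd permutation. This contradiction completes the proof.
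\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Write the series as $1=G_0<\dots<G_n=G$, with $M_i=G_i/G_{i-1}$. By Lemmas~\ref{lem: basic}(3) and~\ref{lem: wreath} and Theorem~\ref{thm: simple}, conditions (ii) and (iii) together say that $A$ is isolated on every $M_i$. The natural map
\[ C_{G/G_{i-1}}(A)\longrightarrow C_{G/G_i}(A) \]
has kernel $C_{M_i}(A)$. So (i) says that all of these maps are surjective.

If $A$ is isolated on $G$, then every $A$-invariant normal subgroup has the lifting property, by Lemma~\ref{lem: general lifting}. This gives (i), (ii), (iii) and the last assertion of the theorem.

Conversely, assume (i), (ii) and (iii). If $A$ is isolated on $G/G_i$, then $M_i$ has the lifting property in $G/G_{i-1}$, and so $A$ is isolated on $G/G_{i-1}$ by Lemma~\ref{lem: lifting}(2). The result follows by downward induction on $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: half}]
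The group $\langle C\rangle$ has a non-abelian simple quotient $S$, in which some $x\in C$ has non-trivial image. If $x$ were isolated in $\langle C\rangle$, then its image would be isolated in $S$, by Theorem~\ref{thm: general}. This is impossible, since none of the groups in Theorem~\ref{thm: simple} is inner.

The graph on $C$ in which distinct commuting elements are adjacent is therefore regular of some degree $d\ge1$. If $I\subseteq C$ is a set of pairwise non-commuting elements, then counting the edges that meet $I$ gives $d|I|\le d(|C|-|I|)$. So $|I|\le|C|/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: two part}]
Let $A=\langle x\rangle$, let $S$ be a simple factor of a non-abelian chief factor of $G$, and put $B=N_A(S)$. By Theorem~\ref{thm: general}, $B$ acts on $S$ trivially or as in Theorem~\ref{thm: simple}(a). So it induces a group of odd order, and $C_S(B)$ has even order, being equal to $S$ or containing $O^{p'}(\bG^\tau)$. Hence $|A:B|$ is odd, and $O_2(A)$ centralizes $S$.

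Thus $O_2(A)$ lies in the intersection of the centralizers of the non-abelian chief factors, and this intersection is a solvable normal subgroup of $G$.
\end{proof}

We can also recover the theorem on fixed-point-free actions mentioned in the introduction. If $C_G(A)=1$, then $A$ is isolated on $G$, and Theorem~\ref{thm: general}(i) gives $C_{M_i}(A)=1$ for all $i$. But every group in Theorem~\ref{thm: simple} fixes a non-trivial unipotent element of $S$. So (iii) shows that no $M_i$ is non-abelian, and $G$ is solvable.

\section{Questions}\label{s: questions}

Corollary~\ref{cor: half} uses only one commuting conjugate of each element. In groups of large rank one expects many more.

\begin{question}
For which classes $C$ of finite simple groups is $\omega_1(C)=|C|/2$? Does $\omega_1(C)/|C|$ tend to $0$, uniformly over non-trivial classes, as the Lie rank tends to infinity?
\end{question}

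The definition of an isolated action makes sense for non-abelian groups of operators, and it still includes the fixed-point-free actions. The theorem of Belyaev and Hartley \cite{bh} applies to nilpotent groups, which suggests the following.

\begin{question}
Which nilpotent groups of automorphisms of a non-abelian finite simple group are isolated on it?
\end{question}

\end{document}
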